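\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\hat{\mathcal{B}}}
\newcommand{\dq}{\delta_q}
\newcommand{\sq}{\sigma_q}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}
\newcommand{\stars}{\begin{center}$\ast\ast\ast$\end{center}}
\newcommand{\step}[1]{\medskip\begin{center}\textbf{#1}\end{center}\nopagebreak\smallskip}

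\begin{document}
\title{A short proof of the confluence of $q$-Borel-Laplace summation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dreyfus asserts that the Borel-Laplace sum of a formal solution of a linear
differential equation is the limit, as $q\to1^{+}$, of $q$-Borel-Laplace sums attached to
$q$-difference equations that deform it. We give a short self-contained proof, for arbitrary
slopes, based on Cauchy's inequalities, Cramer's rule and Vitali's theorem. The original
statement needs two corrections, one in the normalization of the transformations and one in
the assumption on the Newton polygons. Counterexamples show that it fails if either
correction is left out.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $q>1$ and $\sq f(z):=f(qz)$. Replacing $\delta:=z\frac{d}{dz}$ by
$\dq:=\frac{\sq-1}{q-1}$ turns a linear differential equation into a family of $q$-difference
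equations. The confluence problem is to recover the solutions of the former from those of the
latter as $q\to1$. Sauloy \cite{S} solved it for Fuchsian systems. At an irregular singular
point the formal solutions usually diverge, and two summation processes have to be compared.
On the differential side one uses Borel-Laplace multisummation \cite{BBRS,B}. For fixed $q$
there are several analogues, see \cite{MZ,DVZ,D2}. Di Vizio and Zhang \cite{DVZ} proved a
confluence theorem for one level and $q<1$, where the deformed series converge. The case of
$q>1$ and arbitrary slopes is the main theorem of Dreyfus \cite[Theorem 4.5]{D1}. The later
paper \cite{D3} concerns a different family of solutions, and we know of no second proof of
that theorem.

\stars

In its simplest form the result is the following. Take $b_0,\dots,b_m\in\C[z]$, and formal
power series $\hat h(z,q)$ with $\sum b_i\dq^i\hat h=0$ which converge coefficientwise to
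$\wt h$. Outside finitely many directions, $\hat h$ can be summed by iterated $q$-Borel and
$q$-Laplace transformations. Its sum solves the same equation and tends to the Borel-Laplace
sum of $\wt h$. In the general form, Theorem~\ref{main}, the $b_i$ may depend on $q$.

Read literally, \cite[Theorem 4.5]{D1} is false, for two independent reasons. (All our
references are to the arXiv version.)
\begin{itemize}
\item The transformations of order $k$ must have base $q^k$, and not $q$. With base $q$ the
iterated Borel transform diverges already for a $q$-Euler series (Example~\ref{ex1}).
\item When the $b_i$ depend on $q$, it is not enough that the two Newton polygons have the same
slopes (Example~\ref{ex2}). We assume that the polygons are equal, which is automatic when
the $b_i$ do not depend on $q$.
\end{itemize}
With these two corrections we prove every conclusion of that theorem. We also drop its
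assumption on the rate of convergence of the $b_i$, and allow more general orders of summation.

\stars

From \cite{D1} we keep the summation scheme and the general plan: continue each function by a
$q$-difference system, bound it by a $q$-exponential, and treat its $q$-Laplace transform as a
Riemann sum. Two changes shorten the argument. First, we never estimate the distance from a
function to its limit, because uniform bounds and Vitali's theorem suffice. Thus
Lemma~\ref{prop} takes the place of \cite[\S5]{D1}. Second, we do not look for a scalar
equation for each Borel transform. We carry along all the tails of the series at once. They
satisfy two relations which pass through the Laplace transformations, and one vertex of the
Newton polygon turns these relations into a system with the right growth. No summability
theorem is used. The summability of $\wt h$ comes out of the proof.

Several ingredients are borrowed. The transformations of order one are those of \cite{DVZ},
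and summation by iterated Laplace integrals is due to Balser, see \cite{B}. Splitting a series
into residue classes is the classical rank reduction, used also in \cite{D1}. The estimate in
Step~1 is a uniform version of the $q$-Gevrey bounds of B\'ezivin \cite{Be} and Ramis \cite{R}.
Reading the growth of a Borel transform off the Newton polygon is a classical idea, carried out
for fixed $q$ and theta kernels in \cite{D2}. The determinant in Step~2 is the one from the
usual proof of Nakayama's lemma.

\stars

The definitions are collected in \S\ref{s1}. The theorem and the two counterexamples are in
\S\ref{s2}. We prove two analytic lemmas in \S\ref{s3} and the theorem in \S\ref{s4}. The
appendix deals with the ``continuous'' $q$-Laplace transformation.

\section{The transformations and the spaces of families.}\label{s1}

We first fix the notation. The parameter $q\in\,]1,2[$ is taken close enough to $1$, and
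constants such as $C,J,L,\e,r$ do not depend on it. A scalar $c(q)$ is \emph{convergent} if it
has a finite limit as $q\to1$, and is a \emph{unit} if moreover this limit is not zero.
Sectors lie on the Riemann surface $\wt\C$ of the logarithm. We use Vitali's theorem in this
form: a locally bounded family of holomorphic functions on a domain, which converges on a
segment, converges uniformly on compact subsets.

For $c\in\R$ and $n\in\N$, put $[c]_q:=\frac{q^c-1}{q-1}$, $[n]_q^!:=[1]_q\cdots[n]_q$, and
\[
\partial_c:=z^{-c}\circ\dq\circ z^{c}=q^c\dq+[c]_q,
\qquad\text{so that}\qquad \partial_cz^n=[n+c]_qz^n .
\]
We use the same symbols in the variable $\z$. The $q$-exponential
\[
e_q(x):=\sum_{n\ge0}\frac{x^n}{[n]_q^!}=\prod_{n\ge1}\bigl(1+(q-1)q^{-n}x\bigr)
\quad\text{satisfies}\quad e_q(qx)=\bigl(1+(q-1)x\bigr)e_q(x).
\]
Since $[n]_q\ge n$, we have $e_q\le\exp$ on $\R_{\ge0}$, and $e_q\to\exp$ uniformly on compact
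sets. The Laplace kernel is
\begin{equation}\label{K}
K_q(x):=\frac{(q-1)x}{e_q(qx)}=\frac1{e_q(x)}-\frac1{e_q(qx)} .
\end{equation}

\begin{defi}\label{transf}
Let $k\in\Q_{>0}$ and $d\in\R$. On series whose exponents $n$ lie in $k\N$, the Borel
transformations act termwise by
\[
\cB_{q,k}(z^n):=\frac{\z^n}{[n/k]^!_{q^k}},\qquad \cB_k(z^n):=\frac{\z^n}{(n/k)!}.
\]
The Laplace transformations in the direction $\arg\z=d$ are
\[
\cL^{[d]}_{q,k}f(z):=\sum_{n\in\Z}f(q^ne^{id})\,K_{q^k}\bigl((q^ne^{id}/z)^k\bigr),
\qquad
\cL^d_kf(z):=\int_0^{\infty e^{id}}f(\z)\,e^{-(\z/z)^k}\,\frac{d(\z^k)}{z^k}.
\]
\end{defi}

For $k=1$ these are the transformations of \cite{D1}. Order $k$ is deduced from order $1$ by
taking $z^k$ as the variable. In that variable $\sq$ is the dilatation by $q^k$, which explains
the base $q^k$.

\begin{defi}
A family $f(\z,q)$ belongs to $\GG^d$ if, on some sector $\{|\arg\z-d|<\e,\ |\z|<r\}$, it is
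holomorphic, bounded uniformly in $q$, and converges uniformly on compact subsets as $q\to1$.
Its limit is written $\wt f$. It belongs to $\HH^d_k$ if in addition it continues to a sector
$\{|\arg\z-d|<\e\}$ on which
\begin{equation}\label{H}
|f(\z,q)|\le J\,e_{q^k}\bigl(L|\z|^k\bigr).
\end{equation}
Families that agree on a small sector, for $q$ close to $1$, are identified.
\end{defi}

If $f\in\HH^d_k$, Vitali's theorem gives convergence on the infinite sector, and
$|\wt f(\z)|\le J\exp(L|\z|^k)$ there. Hence $\cL^d_k\wt f$ is defined. Both spaces are stable
under linear combinations with convergent coefficients, and also under $\dq$. To see the last
point, write
\[
\dq f(\z)=\frac1{q-1}\int_1^q\z f'(t\z)\,dt
\]
and apply Cauchy's inequality on discs of radius proportional to $|\z|$, in a smaller sector.
The limit of $\dq f$ is $\delta\wt f$. Finally, for $Q>1$ the inequality $[n+1]_Q\le(2Q)^n$
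gives
\begin{equation}\label{absorb}
x\,e_Q(Lx)\le(2QL)^{-1}e_Q(2QLx)\qquad(x\ge0).
\end{equation}
So away from $0$, any real power of $|\z|$ can be absorbed in the constants of \eqref{H}. In
particular, an element of $\GG^d$ of the form $\z^cf$, with $c\in\R$ and $f\in\HH^d_k$, belongs
to $\HH^d_k$.

\section{The main result and its assumptions.}\label{s2}

\subsection{Statement.}
Let $m\ge1$ and $\wt b_m\ne0$, and consider
\[
\Delta_q:=\sum_{i=0}^mb_i(z,q)\,\dq^i,\qquad \wt\Delta:=\sum_{i=0}^m\wt b_i(z)\,\delta^i .
\]
For either operator, the Newton polygon is the convex hull of the sets
$\{(x,a)\mid 0\le x\le i,\ a\ge v_i\}$, where $v_i$ is the $z$-adic valuation of the $i$-th
coefficient. We assume the following.
\begin{trivlist}
\item\textbf{(H1)} The $b_i$ are polynomials in $z$ of degree at most $D$, with $D$ independent
of $q$, and converge coefficientwise to the $\wt b_i$. The series
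$\hat h=\sum_{n\ge0}h_n(q)z^n$ satisfies $\Delta_q\hat h=0$ and converges coefficientwise to
$\wt h$.
\item\textbf{(H2)} For $q$ close to $1$, $\Delta_q$ and $\wt\Delta$ have the same Newton polygon.
\end{trivlist}
Given $\ka_1,\dots,\ka_s\in\Q_{>0}$, put $\tau_j:=\ka_j^{-1}+\dots+\ka_s^{-1}$ and
$\tau_{s+1}:=0$. We call these orders \emph{admissible} if the inverse of every positive slope
of $\wt\Delta$ is one of the $\tau_j$. Fix admissible orders and $\beta\in\N^*$ such that all
the $\beta/\ka_j$ are integers. For \emph{every} $l\in\N$, put
\[
\hat h^{(l)}:=\sum_{\nu\ge0}h_{l+\beta\nu}\,z^{\beta\nu},\qquad
g_{1,l}:=\cB_{q,\ka_1}\circ\dots\circ\cB_{q,\ka_s}\bigl(\hat h^{(l)}\bigr),\qquad
g_{j+1,l}:=\cL^{[d]}_{q,\ka_j}(g_{j,l}),
\]
and define
\[
S^{[d]}_q(\hat h):=\sum_{l=0}^{\beta-1}z^l\,g_{s+1,l}.
\]
The same formulas with $\wt h$, $\cB_k$ and $\cL^d_k$ define the Borel-Laplace sum
$\wt S^d(\wt h)$, as in \cite[Proposition 1.5]{D1}. That all these expressions make sense is
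part of the theorem.

\begin{theo}\label{main}
Assume \textbf{(H1)} and \textbf{(H2)}. There is a set $\Sigma\subset\R$, finite modulo
$2\pi\Z$ and depending only on $\wt\Delta$, $D$, $\beta$ and the orders, such that the following
holds for $d\notin\Sigma$.
\begin{enumerate}
\item The series $g_{1,l}$ converge, and $g_{j,l}\in\HH^d_{\ka_j}$ for $1\le j\le s$. Their
limits are the corresponding functions of the classical process, so $\wt S^d(\wt h)$ is defined.
\item For $q$ close to $1$, $S^{[d]}_q(\hat h)$ is a solution of $\Delta_qy=0$, meromorphic on
$\wt\C$ (on $\C^*$ if $\ka_s\in\N$). For some $r>0$ it is holomorphic on
$\{|\arg z-d|<\pi/\ka_s,\ |z|<r\}$.
\item We have $\lim_{q\to1}S^{[d]}_q(\hat h)=\wt S^d(\wt h)$, uniformly on the compact subsets of
\[
\Omega:=\Bigl\{|\arg z-d|<\frac{\pi}{2\ka_s}\Bigr\}\setminus
\bigcup_{\wt b_m(\alpha)=0}\R_{\ge1}\alpha .
\]
\end{enumerate}
\end{theo}

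\subsection{Comparison with the original statement.}
Assumption \textbf{(A1)} of \cite{D1} is \textbf{(H1)} without the bound on the degrees. That
bound follows from its assumption \textbf{(A3)}, namely
$|b_i-\wt b_i|<c_1(q-1)(|\wt b_i|+1)$.

The orders $\wt\ka_j$ of \cite{D1} are built from the positive slopes $k_1<\dots<k_{r-1}$ and a
larger integer $k_r$. One cuts each of the numbers $k_i^{-1}-k_{i+1}^{-1}$ ($i<r$) into equal
parts, and appends $k_r^{-1}$. These orders are admissible, they are at least $2$, and the last
one is $k_r$. For $k\ge1$ we have $e_{q^k}\le e_q$ on $\R_{\ge0}$, so $\HH^d_k$ is contained in
the space $\overline{\HH}{}^d_k$ used there. Finally, $\Sigma$ may be enlarged by any set that
is finite modulo $2\pi\Z$. Hence Theorem~\ref{main} contains all the conclusions of
\cite[Theorem 4.5]{D1}.

Two differences remain. The first is the base $q^k$ in Definition~\ref{transf}, where
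\cite[\S3]{D1} has $q$.

\begin{ex}\label{ex1}
The series $\hat h=\sum_{n\ge0}(-1/q)^n[n]_q^!\,z^{n+1}$ solves $z\dq^2y+\dq y-y=0$. The
coefficients do not depend on $q$ and the slopes are $0$ and $1$. All the assumptions of
\cite{D1} hold, and so does \textbf{(H2)}. Here $\sum\wt\ka_j^{-1}=1$ and $\wt\ka_j\ge2$, whence
$\sum\wt\ka_j^{-2}\le1/2$. For fixed $q$ we have $[n]_q^!=q^{n^2/2+O(n)}$. Dividing by
$\prod_j[n/\wt\ka_j]_q^!$, as in \cite{D1}, therefore leaves coefficients of modulus at least
$q^{n^2/4+O(n)}$, and $g_{1,l}$ diverges for every $q>1$. The faulty step is the inequality
$([kl]^!_q)^{1/k}\le[l]^!_q$ in \cite[\S6.2, Step 2]{D1}.
\end{ex}

The second difference is \textbf{(H2)}. Expanding $\Delta_q$ in powers of $\sq$ does not change
the numbers $\min_{i'\ge i}v_{i'}$. So the sides of positive slope of our polygon are those of
the usual polygon of the $q$-difference equation. Assumption \textbf{(A2)} of \cite{D1} asks
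that they have the same slopes as those of $\wt\Delta$, while \textbf{(H2)} asks that they be
the same sides. The weaker assumption does not suffice, even if multiplicities are counted.

\begin{ex}\label{ex2}
Let $N:=\lceil1/(q-1)\rceil$, $\eta:=(q-1)/[N]_q$ and $u:=\prod_{t=1}^N\frac{z}{z+\eta q^t}$.
Then $u(qz)/u(z)=(z+\eta q^N)/(z+\eta)$, that is, $(z+\eta)\dq u=(q-1)u$. So $\hat h:=1+u$ is
annihilated by
\begin{align*}
\Delta_q&:=(z\dq^2+\dq)\circ\bigl((z+\eta)\dq-(q-1)\bigr)\\
&\phantom{:}=(q^2z^2+\eta z)\dq^3+(2qz^2+z+\eta)\dq^2+\bigl(z^2+z-(q-1)\bigr)\dq .
\end{align*}
Both $\Delta_q$ and its limit have the slope $0$ with multiplicity $2$ and the slope $1$ with
multiplicity $1$. Since $\eta\le q-1$, the assumptions \textbf{(A1)} to \textbf{(A3)} hold. As
$u=O(z^N)$, the series $\hat h$ converges coefficientwise to $\wt h=1$, whose sum is $1$.

The series $\hat h$ is convergent, so $S_q^{[d]}(\hat h)=1+u$ in every direction and with either
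base. Indeed, the Laplace transformation inverts the Borel transformation on monomials
(Lemma~\ref{lap}(b)), and it can be applied termwise because its kernel is positive for
$\arg z=d$. But $\sum_t\eta q^t=q(q-1)\to0$, so $u\to1$ on $\C^*$. Thus
$S_q^{[d]}(\hat h)$ tends to $2$, and not to $1$.
\end{ex}

\section{Lemmas on families of holomorphic functions.}\label{s3}

This section proves the two analytic facts that we need. The first, a discrete Gronwall
inequality, propagates bounds and convergence along rays.

\begin{lem}\label{prop}
Let $U:=\{|\arg\z-d|<\e,\ r<|\z|<R\}$ with $0<2r<R\le\infty$, and let
$U_0:=U\cap\{|\z|<2r\}$. Let $A(\z,q)$ be a matrix, holomorphic on $U$, with
$\|A\|\le C|\z|^k$ for some $k>0$. Let $Y(\z,q)$ be a holomorphic solution of $\dq Y=AY$ on
$U_0$, which is uniformly bounded and converges as $q\to1$. Then $Y$ continues to $U$, where it
satisfies $\|Y\|\le Je_{q^k}(L|\z|^k)$ and converges uniformly on compact subsets.
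\end{lem}

\begin{proof}
The relation $Y(q\z)=\bigl(\mathrm{Id}+(q-1)A(\z)\bigr)Y(\z)$ continues $Y$ to $U$ step by step.
Choose $L$ with $L(q^k-1)\ge C(q-1)$. When $\z$ is replaced by $q\z$, the function
$e_{q^k}(L|\z|^k)$ is multiplied by $1+L(q^k-1)|\z|^k$, and $\|Y\|$ by at most that factor.
Every point of $U$ is of the form $q^n\z$ with $n\ge0$ and $\z\in U_0$. This gives the bound,
with $J$ a bound for $Y$ on $U_0$. As $e_{q^k}\le\exp$, Vitali's theorem applies.
\end{proof}

\begin{lem}\label{lap}
Let $f\in\HH^d_k$ and $\cL:=\cL^{[d]}_{q,k}$.
\begin{enumerate}
\item[(a)] For some $r>0$, $\cL f$ is a meromorphic function of $z^k$ on $0<|z|<r$, with no pole
in $|\arg z-d|<\pi/k$.
\item[(b)] We have $\cL1=1$, $\ \cL\dq f=\dq\cL f$, and
$\ \cL(\z^kf)=[k]_q^{-1}z^k\partial_k\cL f$.
\item[(c)] If $|d'-d|<\frac{\pi}{2k}$, then $\cL f\in\GG^{d'}$, and its limit is $\cL^d_k\wt f$.
\end{enumerate}
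\end{lem}

\begin{proof}
Taking $(e^{-id}\z)^k$, $(e^{-id}z)^k$ and $q^k$ as new variables, we may assume $k=1$ and
$d=0$. Let $J,L$ be as in \eqref{H}.

(a) The series $\cL f$ is dominated by $J\sum|t_n|$, where $t_n:=e_q(Lq^n)K_q(q^n/z)$. The ratio
\[
\frac{t_{n+1}}{t_n}=q\,\frac{1+(q-1)Lq^n}{1+(q-1)q^{n+1}/z}
\]
tends to $Lz$ as $n\to+\infty$ and to $q$ as $n\to-\infty$, locally uniformly in $z$. So the
series converges locally uniformly on $0<|z|<1/L$, off the set $(1-q)q^{\Z}$. At a point of that
set each term has at most a simple pole. By the maximum principle, so does the sum.

(b) The series $\cL1$ telescopes to $1$ by \eqref{K}. A shift of $n$ shows that $\cL$ commutes
with $\sq$. Again by \eqref{K}, the operator $\dq$ in the variable $z$ sends $zK_q(\z/z)$ to
$\z K_q(\z/z)$. Hence $\cL(\z f)=\dq(z\cL f)=z\partial_1\cL f$.

(c) By (b), $\cL(\z^n)=[n]_q^!z^n$. Since $K_q>0$ on $\R_{>0}$, we may sum termwise to get
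\[
\sum_{n\in\Z}e_q(Lq^n)K_q(q^n/x)=\frac1{1-Lx}\qquad(0<x<1/L).
\]
Let $\theta:=\arg z\in\,]-\frac\pi2,\frac\pi2[$ and $x:=|z|/\cos\theta$, so that
$\operatorname{Re}(1/z)=1/x$. The product formula gives $|e_q(t/z)|\ge e_q(t/x)$ for $t>0$.
Therefore
\begin{equation}\label{bound}
\sum_{n\in\Z}\bigl|f(q^n)K_q(q^n/z)\bigr|\le\frac{J}{\cos\theta-L|z|}
\qquad\text{if }L|z|<\cos\theta .
\end{equation}
By Vitali's theorem it remains to find the limit for each small $z>0$. Let $T>1$. The terms with
$1/T\le q^n\le T$ form a Riemann sum, which tends to
$\int_{1/T}^T\wt f(\z)e^{-\z/z}\,d\z/z$. The terms with $q^n<1/T$ contribute $O(1/T)$, uniformly
in $q$, because $K_q(q^n/z)\le(q-1)q^n/z$. So do the terms with $q^n>T$, by \eqref{bound} applied
to $\z f\in\HH^0_1$. Now let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{s4}

We set up two relations and follow them through the summation, in four steps. By \textbf{(H2)}
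we may divide both operators by the same power of $z$, so that the lower boundary of the polygon
starts at height $0$. Write
\[
\Delta_q=\sum_{a=0}^Dz^aP_a(\dq),\qquad P_a(x)=\sum_ib_{i,a}(q)\,x^i .
\]
The $b_{i,a}$ are convergent. By \textbf{(H2)}, the points $(n,a)$ with $0\le n\le\deg P_a$ lie
in the Newton polygon of $\wt\Delta$, and $b_{i,a}$ is a unit when $(i,a)$ is the right end of
the horizontal side or an end of a side of positive slope. The equation $\Delta_q\hat h=0$ reads
\begin{equation}\label{rec}
\sum_{a=0}^DP_a([n-a]_q)\,h_{n-a}=0\qquad(n\ge0),
\end{equation}
where $h_n:=0$ for $n<0$. Put
\[
E_j:=\prod_{t=1}^{\beta/\ka_j}\frac{\partial_{t\ka_j}}{[\ka_j]_q},\qquad
\Pi_j:=E_j\cdots E_s,\qquad \Pi_{s+1}:=1 .
\]
The operator $\Pi_j$ is a polynomial in $\dq$ of degree $\beta\tau_j$. Its coefficients are
convergent and the leading one is a unit. Iterating Lemma~\ref{lap}(b) gives
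\begin{equation}\label{E}
\cL^{[d]}_{q,\ka_j}(\z^\beta f)=z^\beta E_j\,\cL^{[d]}_{q,\ka_j}f\qquad(f\in\HH^d_{\ka_j}).
\end{equation}
We say that a sequence $(g_l)_{l\in\N}$ in $\GG^d$ has \emph{level $j$} if there are
$f_l\in\GG^d$ such that
\begin{align}
&\sum_{a=0}^DP_a(\partial_{l-a})\,g_{l-a}=0&&(l\ge D),\tag{R1}\label{R1}\\
&g_l=h_l+\z^\beta f_l,\qquad g_{l+\beta}=\Pi_jf_l&&(l\ge0).\tag{R2}\label{R2}
\end{align}
Sectors and constants may depend on $l$. Each argument below involves only finitely many $l$ at
a time.

\step{Step 1: The sequence $(g_{1,l})$ has level $1$.}

Let $(\mu,0)$ be the right end of the horizontal side of the polygon. Every positive slope is at
least $1/\tau_1$, so $\deg P_a\le\mu+\tau_1a$. Moreover $P_0$ has degree $\mu$ and its leading
coefficient is a unit. Since $[n]_q\ge n$, there is $n_0$, independent of $q$, such that for
$n\ge n_0$
\[
\left|\frac{P_a([n-a]_q)}{P_0([n]_q)}\right|\le C\,[n-a]_q^{\tau_1a}
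\le C\left(\frac{[n]^!_q}{[n-a]^!_q}\right)^{\tau_1}.
\]
By \eqref{rec}, the numbers $u_n:=|h_n|/([n]_q^!)^{\tau_1}$ satisfy
$u_n\le C(u_{n-1}+\dots+u_{n-D})$ for $n\ge n_0$. The first $n_0$ of them are bounded, by
\textbf{(H1)}. Hence $u_n\le C^{n+1}$, with a new constant.

We have $g_{1,l}=\sum_\nu h_{l+\beta\nu}\,\z^{\beta\nu}/M_\nu$, where
\[
M_\nu:=\prod_{j=1}^s[\beta\nu/\ka_j]^!_{q^{\ka_j}},\qquad
\frac{M_{\nu+1}}{M_\nu}=\prod_{j=1}^s\prod_{t=1}^{\beta/\ka_j}
\frac{[\beta\nu+t\ka_j]_q}{[\ka_j]_q}.
\]
Fix $l$. As $[x+y]_q=q^y[x]_q+[y]_q$, each of these $\beta\tau_1$ factors is at least a positive
constant times $[l+\beta\nu+\beta]_q$. By induction,
$([l+\beta\nu]_q^!)^{\tau_1}\le C^{\nu+1}M_\nu$. So the coefficients of $g_{1,l}$ are bounded
geometrically, uniformly in $q$, and they tend to those of the classical Borel transform. Thus
$g_{1,l}$ and $f_l:=\z^{-\beta}(g_{1,l}-h_l)$ converge uniformly on a disc, and belong to
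$\GG^d$ for every $d$.

The coefficient of $\z^{\beta\nu}$ in \eqref{R1} is \eqref{rec} for $n=l+\beta\nu$, divided by
$M_\nu$. Relation \eqref{R2} holds because
$\Pi_1\z^{\beta\nu}=(M_{\nu+1}/M_\nu)\,\z^{\beta\nu}$.

\step{Step 2: Growth of a sequence of level $j\le s$.}

\emph{We show that there is a set $\Sigma_j$, finite modulo $2\pi\Z$, such that for
$d\notin\Sigma_j$ every sequence of level $j$ lies in $\HH^d_{\ka_j}$.}

Write $\ka:=\ka_j$, $\tau:=\tau_j$, $\tau':=\tau_{j+1}$ and $p:=\beta\tau\in\N^*$, so that
$\ka(\tau-\tau')=1$. No slope has its inverse in $]\tau',\tau[$. Hence one and the same vertex
$(i_0,a_0)$ maximizes $n-ta$ on the polygon for all $t\in[\tau',\tau]$. The scalar
$b_{i_0,a_0}$ is a unit, and
\begin{equation}\label{vertex}
n-i_0\le\tau(a-a_0)\quad\text{and}\quad n-i_0\le\tau'(a-a_0)
\qquad\text{for }0\le n\le\deg P_a .
\end{equation}
Eliminating $f_l$ from \eqref{R2} gives
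\begin{equation}\label{shift}
\z^\beta g_{l+\beta}=\Pi^*g_l,\qquad \Pi^*:=\z^\beta\circ\Pi_j\circ\z^{-\beta}.
\end{equation}
The constant $h_l$ has disappeared because $\Pi^*$ contains the factor
$\z^\beta\circ\partial_\beta\circ\z^{-\beta}=\dq$. Like $\Pi_j$, the operator $\Pi^*$ is a
polynomial in $\dq$ of degree $p$, with convergent coefficients and a unit as leading coefficient.

Let $\mathcal R$ be the ring of finite sums $\sum c_\lambda(q)\z^{-\lambda}$, with
$\lambda\in\Q_{\ge0}$ and $c_\lambda$ convergent. Let $\mathfrak m$ be the ideal of those with
$c_0=0$. For $(i,l)\in\N^2$, put
\[
y_{i,l}:=\z^{-\ka(i+\tau'l)}\,\dq^ig_l ,
\]
and give it the \emph{weight} $i+\tau l\in\beta^{-1}\N$. Only finitely many indices have weight
below a given bound. Let $V_{<w}$ be the $\mathcal R$-module spanned by the $y_{i,l}$ of weight
less than $w$, and let $w_0:=m+\tau(D+\beta)$.

\medskip\noindent\textbf{Claim.} \emph{If $w\ge w_0$, each $y_{i,l}$ of weight $w$ is congruent,
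modulo $V_{<w}$, to a linear combination of those of weight $w$ with coefficients in
$\mathfrak m$.}\medskip

Applying $\dq^i$ to \eqref{shift} gives $\z^\beta\partial_\beta^ig_{l+\beta}=\dq^i\Pi^*g_l$.
Multiply this by
\[
\z^{-\ka(i+p+\tau'l)}=\z^{-\beta}\,\z^{-\ka(i+\tau'(l+\beta))}.
\]
We find that $y_{i,l+\beta}$ and $y_{i+p,l}$, which have the same weight, agree up to a unit,
modulo terms of smaller weight. By such moves it is enough to prove the claim when
$D\le l<D+\beta$. In that case $i=w-\tau l>m\ge i_0$.

Now take \eqref{R1} with $l+a_0$ in place of $l$, apply $\dq^{i-i_0}$, and multiply by
$\z^{-\ka(i+\tau'l)}$. The result is a linear relation, with convergent coefficients, between
the terms
\[
\z^{\ka(n-i_0-\tau'(a-a_0))}\;y_{i+n-i_0,\;l-a+a_0}\qquad(0\le n\le\deg P_a).
\]
Such a $y$ has weight $w+n-i_0-\tau(a-a_0)$. By \eqref{vertex}, this weight is at most $w$ and
the exponent of $\z$ is at most $0$. As $\tau\ne\tau'$, equality holds in both places only for
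$(n,a)=(i_0,a_0)$. That term is $y_{i,l}$, and its coefficient is the unit
$q^{li_0}b_{i_0,a_0}$. This proves the claim.

\medskip
Let $\mathbf y$ be the vector of the $y_{i,l}$ of weight $w\ge w_0$. The claim says that
$(\mathrm{Id}-T_w)\mathbf y$ has its entries in $V_{<w}$, for a square matrix $T_w$ with entries
in $\mathfrak m$. By Cramer's rule, so does $\det(\mathrm{Id}-T_w)\,\mathbf y$. Therefore
\[
\phi:=\prod_{w_0\le w<w_0+1}\det(\mathrm{Id}-T_w)\in1+\mathfrak m
\qquad\text{satisfies}\qquad \phi\,V_{<w_0+1}\subset V_{<w_0}.
\]
Let $Y$ be the vector of the $y_{i,l}$ of weight less than $w_0$. With $c:=\ka(i+\tau'l)$ we have
$\dq y_{i,l}=[-c]_q\,y_{i,l}+q^{-c}\z^\ka y_{i+1,l}$. Hence
\begin{equation}\label{sys}
\phi\,\dq Y=\z^\ka AY,\qquad\text{where $A$ has entries in $\mathcal R$.}
\end{equation}

The function $\phi$ was computed from the coefficients of the $P_a$ and of $\Pi_j$ alone. So its
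limit $\wt\phi$ depends only on $\wt\Delta$, $D$, $\beta$ and the orders. It is a polynomial in a
fractional power of $1/\z$, with constant term $1$. The arguments of its zeros therefore lie in
a set $\Sigma_j$ that is finite modulo $2\pi\Z$.

Let $d\notin\Sigma_j$, and take $\e$ and $r$ small. On $\{|\arg\z-d|\le\e,\ |\z|\ge r\}$ the
function $|\wt\phi|$ is bounded below, $\phi$ tends to $\wt\phi$ uniformly, and $A$ is uniformly
bounded. For $r<|\z|<2r$ in this sector, $Y$ is uniformly bounded and converges, because
$\dq^ig_l\in\GG^d$. So Lemma~\ref{prop} applies to \eqref{sys}, with $k=\ka$ and $R=\infty$. For
$l<\beta$, the function $y_{0,l}=\z^{-\ka\tau'l}g_l$ is an entry of $Y$, and \eqref{absorb} gives
$g_l\in\HH^d_\ka$. The other $l$ follow by induction from \eqref{shift}.

\step{Step 3: The Laplace transformation raises the level.}

Let $d\notin\Sigma:=\Sigma_1\cup\dots\cup\Sigma_s$, and suppose that $(g_{j,l})_l$ has level
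$j\le s$. By Step~2, $g_{j,l}\in\HH^d_{\ka_j}$, and then
$f_l=\z^{-\beta}(g_{j,l}-h_l)\in\HH^d_{\ka_j}$ as well. Relations \eqref{R1} and \eqref{R2}
persist under analytic continuation, so we may apply $\cL:=\cL^{[d]}_{q,\ka_j}$ to them. By
Lemma~\ref{lap}, the families $g_{j+1,l}=\cL g_{j,l}$ and $f_l':=E_j\cL f_l$ belong to $\GG^d$.
Relation \eqref{R1} is preserved because $\cL$ commutes with $\dq$. By \eqref{E},
\[
g_{j+1,l}=h_l+z^\beta f_l',\qquad g_{j+1,l+\beta}=\Pi_j\cL f_l=\Pi_{j+1}f_l' .
\]
So $(g_{j+1,l})_l$ has level $j+1$. Lemma~\ref{lap}(c) also gives
$\wt g_{j+1,l}=\cL^d_{\ka_j}\wt g_{j,l}$. Starting from Step~1, induction on $j$ proves
assertion (1), and shows that $G_l:=g_{s+1,l}$ is a sequence of level $s+1$.

\step{Step 4: The equation and the global convergence.}

Write $S:=S_q^{[d]}(\hat h)$. At level $s+1$, relation \eqref{R2} is
$G_l=h_l+z^\beta G_{l+\beta}$. By induction on $n\ge0$, it gives
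\[
\sum_{l=n}^{n+\beta-1}z^lG_l=S-\sum_{l<n}h_lz^l .
\]
Multiply \eqref{R1} by $z^l$, use $z^lP_a(\partial_{l-a})=z^aP_a(\dq)\circ z^{l-a}$, and sum over
$D\le l<D+\beta$. We obtain
\[
\Delta_qS=\sum_{a=0}^Dz^aP_a(\dq)\sum_{l<D-a}h_lz^l .
\]
The right hand side is the part of degree less than $D$ of $\Delta_q\hat h$, so it vanishes.
Lemma~\ref{lap}(a) gives the properties of $S$ near $0$ stated in (2), and the equation continues
$S$ meromorphically to all $z$. This proves (2).

Finally, let $z_0\in\Omega$ and $d':=\arg z_0$. The segment $]0,z_0]$ contains no root of
$\wt b_m$. So we can choose $R>|z_0|$ and small $\e,r$ such that $\wt b_m$ does not vanish on the
closure of
\[
U:=\{|\arg z-d'|<\e,\ r<|z|<R\}.
\]
By Lemma~\ref{lap}(c), the entries of $Y:=(\dq^iS)_{0\le i<m}$ belong to $\GG^{d'}$, and $S$
tends to $\wt S^d(\wt h)$ near $0$. The vector $Y$ solves the companion system of $\Delta_q$,
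whose matrix is holomorphic and uniformly bounded on $U$, by \textbf{(H1)}. By Lemma~\ref{prop},
$S$ converges uniformly on the compact subsets of $U$. Its limit is the analytic continuation of
$\wt S^d(\wt h)$ along the rays. As $z_0\in U$, this proves (3). \qed

\appendix
\section{The ``continuous'' summation.}

The appendix of \cite{D1} states the analogous theorem for a transformation defined by an
ordinary integral. With the base corrected as above, that transformation is
\[
f\longmapsto\int_0^1\sum_{n\in\Z}f(q^{n+t}e^{id})\,K_{q^k}\bigl((q^{n+t}e^{id}/z)^k\bigr)\,dt .
\]
(For $k=1$ this is
$\frac{q-1}{\log q}\int_0^{\infty e^{id}}\frac{f(\z)\,d\z}{z\,e_q(q\z/z)}$. The description as an
average of discrete transformations is from \cite{DVZ}.) The proof of Lemma~\ref{lap} is
unchanged when $q^n$ is replaced by $q^{n+t}$, and its bounds are uniform in $t\in[0,1]$.
Integrating in $t$, we get (b), (c), and holomorphy near $0$ in $|\arg z-d|<\pi/k$. Section~\ref{s4}
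uses the Laplace transformation only through that lemma. So Theorem~\ref{main} holds for this
summation too, with the meromorphy in (2) asserted on the sector $|\arg z-d|<\pi/\ka_s$.

\end{document}
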